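\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\title{Primorials, Poisson, and the Typical Totient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}

\begin{abstract}
Let $v$ be chosen uniformly from the distinct values of Euler's function in $[1,x]$, and let $\log_k$ be the $k$-fold logarithm. We show that the exponents in $v$ of the primes up to $y$ are approximated in total variation by an explicit family of independent random variables precisely when $\log_2y=o(\log_3x/(\log_4x)^2)$. It follows that the least prime not dividing $v$ is normally $\sim c\log_3x/\log_4x$, where $c=1.6356\ldots$, with a Poisson law at the threshold. This proves a conjecture of Pollack and Pomerance in a sharp form. We also find the limit law for the number of prime factors of $v$, which is not Gaussian, and we show that almost every value of Euler's function is a value of Carmichael's function.
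\end{abstract}

\maketitle

\section{Introduction}
A \emph{totient} is a number of the form $\phi(n)$, where $\phi$ is Euler's function. Let $V(x)$ count the totients in $[1,x]$. There are two natural ways to pick one at random. One may pick $n\le x$ and form $\phi(n)$, or one may pick from the $V(x)$ totients directly, giving each the same weight. This paper is about the second experiment, and throughout, \emph{$v$ is a uniformly random totient in $[1,x]$}. Which small primes divide $v$?

Here is a rough guess. Suppose that $n$ is a product of $N$ large primes, each lying in the class $1\bmod p$ with probability $1/(p-1)$. Then $p\nmid\phi(n)$ with probability about $e^{-N/p}$, and the first prime missed should be near $N/\log N$. In the first experiment, $N\approx\log_2x$, where $\log_k$ is the $k$-fold logarithm. But $\phi$ crowds the integers with so many prime factors into a tiny part of its range. In the second experiment, $N$ has order only $\log_3x$. To justify the guess there, one must show that discarding repeated values does not bias the residues of these $N$ primes.

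For the first experiment, Pollack and Pomerance \cite{PP}, refining work of Erd\H os and others, located the first missed prime near $\log_2x/\log_3x$ and proved a Poisson law there. They closed by asking for the largest primorial or factorial dividing most \emph{distinct} totients, and they conjectured a threshold of the form $(\log_3x)^{1+o(1)}$. Earlier work on the second experiment deals mainly with counts and sizes. Erd\H os \cite{E35} showed that $V(x)=x/(\log x)^{1+o(1)}$, and Maier and Pomerance \cite{MP} found the leading behavior of the secondary factor. Ford \cite{F} determined the order of $V(x)$ and the normal sizes of the large primes in a preimage. A recent preprint of OpenAI \cite{O} gives an asymptotic formula for $V(x)$.

To state our results, put
\[ a_n=(n+1)\log(n+1)-n\log n-1,\qquad F(z)=\sum_{n\ge1}a_nz^n, \]
and let $\rho=0.54259\ldots$ be the root of $F(\rho)=1$ in $(0,1)$. Set
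\[ \xi=\frac{\log_3x}{\log(1/\rho)},\qquad A=\frac{\xi}{\log\xi}+3\frac{\xi\log_2\xi}{(\log\xi)^2},\qquad B=\frac{\xi}{(\log\xi)^2}. \]

\begin{thm}\label{thm:poisson}
Fix $\mu>0$, and let $y=A+B\log\mu$. As $x\to\infty$, the number of primes $p\le y$ not dividing $v$ converges in distribution to a Poisson variable of mean $\mu$. Moreover, the probability that $\lfloor y\rfloor!$ divides $v$ tends to $e^{-\mu}$.
\end{thm}

Letting $\mu$ tend to $0$ and to $\infty$ settles the conjecture.

\begin{cor}
For all but $o(V(x))$ totients $v\le x$, the largest prime whose primorial divides $v$ and the largest integer whose factorial divides $v$ are both
\[ \left(\frac1{\log(1/\rho)}+o(1)\right)\frac{\log_3x}{\log_4x}. \]
\end{cor}

Theorem \ref{thm:poisson} comes from a description of all the small prime factors of $v$ at once, in the spirit of the Kubilius model for the integers. Let $X_p$, for $p$ prime, be independent, with
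\[ \PP(X_p=0)=1-\frac1{p-1},\qquad \PP(X_p=a)=\frac1{p^a}\quad(a\ge1). \]
Let $\bZ_y^{(N)}$ be the sum of $N$ independent copies of $(X_p)_{p\le y}$. Write $\nu_p(n)$ for the exponent of $p$ in $n$, put $\bnu_y(n)=(\nu_p(n))_{p\le y}$, and let
\[ L=\left\lfloor\frac{\log_3x-\log_4x}{\log(1/\rho)}\right\rfloor. \]

\begin{thm}\label{thm:model}
Let $y=y(x)\ge3$. The total variation distance between $\bnu_y(v)$ and $\bZ_y^{(L)}$ tends to $0$ as $x\to\infty$ if and only if
\[ \log_2y=o\left(\frac{\log_3x}{(\log_4x)^2}\right). \]
\end{thm}

For instance, $\nu_2(v),\nu_3(v),\nu_5(v),\dots$ are asymptotically independent and normal, and $(\nu_2(v)-2\xi)/\sqrt{2\xi}$ tends to a standard Gaussian.

The large prime factors behave differently. Ford \cite[Theorem 12]{F} showed that $\omega(v)$ is normally $\log_2x/(1-\rho)$, with fluctuations of order at most $\log_2x/\log_3x$. We find their law, and so obtain the analogue for totients of the Erd\H os--Kac theorem. Define $g_k$ and $\kappa_k$ by
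\[ \sum_{k\ge0}g_kz^k=\frac1{1-F(z)},\qquad \kappa_k=\frac{g_0+\dots+g_k}{g_k}-\frac1{1-\rho}, \]
and let $E_0,E_1,\dots$ be independent exponential variables of mean $1$.

\begin{thm}\label{thm:omega}
As $x\to\infty$,
\[ \xi\left(\frac{\omega(v)}{\log_2x}-\frac1{1-\rho}\right)\longrightarrow\sum_{k\ge0}\kappa_kE_k \]
in distribution. The same holds for $\Omega(v)$. The limit is not Gaussian.
\end{thm}

In the first experiment the limit \emph{is} Gaussian, by a theorem of Erd\H os and Pomerance \cite{EP}.

Our last result concerns Carmichael's function $\lambda(n)$, the exponent of $(\mathbb Z/n\mathbb Z)^*$. The overlap between the ranges of $\phi$ and $\lambda$ was studied by Banks, Friedlander, Luca, Pappalardi, and Shparlinski \cite{BFLPS}. Neither range contains the other, but one inclusion almost holds.

\begin{thm}\label{thm:lambda}
All but $o(V(x))$ of the totients up to $x$ are values of $\lambda$.
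\end{thm}

In \S\ref{sec:draw} we give a procedure for drawing a totient almost uniformly. It splits a preimage into a long prefix of primes and a short tail. The same splitting, with two cuts, underlies \cite{O}, where the prefix is shown to be almost always determined by the totient. Proposition \ref{prop:draw} is a probabilistic form of that fact, and we claim no novelty for the underlying idea. We prove it in full, by a variant of the methods of \cite{MP} and \cite{F}, so that nothing here depends on \cite{O}. Theorem \ref{thm:model} is proved in \S\ref{sec:model}, and the remaining theorems in \S\S\ref{sec:poisson}--\ref{sec:lambda}.

\subsection*{Notation}
The letters $\ell,p,q$ denote primes, and $P^+(n)$ is the largest prime factor of $n$. The functions $\Omega$ and $\omega$ count prime factors with and without multiplicity, and $\Omega(n;u)$ counts with multiplicity those with $\log_2p\le u$. We write $\tau_j$ for the $j$-fold divisor function and $\dtv$ for total variation distance. We always take $x$ large, and estimates are uniform in all indices. Numbered references to \cite{F} are to its revised version.

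\section{Drawing a totient at random}\label{sec:draw}

Put $T=\log_2x$, $h=\lfloor\log_5L\rfloor$, $K=L-2h$, and $K'=L-h$. For $0\le i<L$, let
\[ \sigma_i=\frac{\rho^iT}{L},\qquad b_i=(L-i)\sigma_i,\qquad \eta_i=\frac{\sigma_i}{(L-i)^2}. \]
Then $b_0=T$, $b_{i+1}\le\rho b_i$, and $\sigma_i\asymp\rho^{-(L-i)}$. In particular, for $i\le K'$ the number $\sigma_i$ is large, and each fixed power of $L-i$ is $\sigma_i^{o(1)}$. Let $\cQ_i$ be the set of primes $q$ with $|\log_2q-b_i|\le b_i/5$. These sets are disjoint, since $1.2\rho<0.66$. Whenever a prime is named $q_i$, we write $t_i=\log_2q_i$.

\begin{lem}\label{lem:ford}
Put $G_i=T^i/(i!\,g_1\cdots g_i)$.
\begin{enumerate}
\item We have $g_i=\rho^{-i}/(\rho F'(\rho))+O(1)$ and $g_i\asymp\rho^{-i}$.
\item We have $V(x)\asymp xG_L/\log x$.
\item For $1\le i\le K'$, there are $O(V(x)e^{-(L-i)/400})$ totients up to $x$ with a preimage whose $(i+1)$st largest prime factor $q_i$, counted with multiplicity, is missing or has $|t_i-b_i|>b_i/10$.
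\end{enumerate}
\end{lem}
\begin{proof}
These are in \cite{F}. For (i) see Lemma 3.7, and for (ii) see Theorem 1 and Corollary 3.5. For (iii) take $\varepsilon=1/10$ in Theorem 10 (see also Theorem 16 for missing primes).
\end{proof}

For $0\le k\le K$, call a prime $q$ \emph{$k$-normal} if
\[ |\Omega(q-1;u)-\min(u,\log_2q)|\le\sigma_k^{0.85}\qquad\text{for all }u\ge0. \]

\begin{lem}\label{lem:normal}
If $Y\ge3$ and $\log_2Y\le3b_k$, the number of primes up to $Y$ that are not $k$-normal is $\ll (Y/\log Y)\exp(-\sigma_k^{0.6}/7)$.
\end{lem}
\begin{proof}
By \cite[Lemma 2.6]{F}, all but $O(\pi(Y)(\log_2Y)^5e^{-s/6})$ primes $q\le Y$ have $\Omega(q-1;s)\le2s$ and
\[ |\Omega(q-1;u)-\Omega(q-1;s)-(u-s)|<\sqrt{su}\qquad(s<u\le\log_2(q-1)). \]
Take $s=\sigma_k^{0.6}$.
\end{proof}

\begin{lem}\label{lem:sieve}
Let $z\ge16$ and $n\in\{1,2\}$, and let $c_1,\dots,c_n\le z$ be distinct positive integers. The number of primes $\ell\le Y$ with every $c_i\ell+1$ prime is $\ll Y(\log_2z)^3/(\log Y)^{n+1}$, for $Y\ge 2$. For any real $u$, the sum of $1/\ell$ over all such primes with $\log_2\ell\ge u$ is $\ll(\log_2z)^3e^{-nu}$.
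\end{lem}
\begin{proof}
The first bound is the usual upper bound sieve \cite[Chapter 2]{HR}. The second follows by partial summation.
\end{proof}

\subsection*{The procedure}
A \emph{tail} is a positive integer $r$ with $\Omega(r)\ge h$ whose $h$ largest prime factors, named $q_{K+1}\ge\dots\ge q_{K'}$, satisfy $|t_i-b_i|\le b_i/10$. Let $\cR$ contain exactly one tail for each value that $\phi$ takes on tails. For $0\le k\le K$, define
\begin{equation}\label{eq:slack}
s_k=t_k-\sum_{k<l\le K'}a_{l-k}t_l.
\end{equation}
Fix $r\in\cR$, set $t_0=T$, and regard $t_1,\dots,t_K$ for the moment as real variables. Let $\cS_r(c)\subset\mathbb R^K$ be the simplex where $s_k\ge c\eta_k$ for all $0\le k\le K$, and put $\cS_r=\cS_r(0)$. With $\alpha_k=\sum_{K<l\le K'}a_{l-k}t_l$, inverting \eqref{eq:slack} gives
\begin{equation}\label{eq:invert}
t_i=\sum_{k=i}^Kg_{k-i}(s_k+\alpha_k)\qquad(0\le i\le K).
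\end{equation}

\begin{lem}\label{lem:simplex}
The following hold uniformly for $r\in\cR$.
\begin{enumerate}
\item For fixed real $c$, we have $\vol\cS_r(c)\sim\vol\cS_r$.
\item At a uniformly random point of $\cS_r$, the vector $(g_ks_k)_{0\le k\le K}$ is distributed as $(RE_k/(E_0+\dots+E_K))_{0\le k\le K}$, where $R=R(r)\sim T$.
\item With probability $1-o(1)$, this point has $|t_i-b_i|\le b_i/8$ for all $1\le i\le K$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $(t_1,\dots,t_K)\mapsto(s_1,\dots,s_K)$ preserves volume. The case $i=0$ of \eqref{eq:invert} reads $\sum g_ks_k=R$, where $R=T-\sum g_k\alpha_k$. Since $\alpha_k\ll b_K\log(K-k+2)$, we have $T-R\ll g_Kb_K\ll hT/L$. Now (ii) is the standard representation of a uniform point in a simplex. Part (i) holds because
\[ \vol\cS_r(c)=\frac{(R-c\sum g_k\eta_k)^K}{K!\,g_1\cdots g_K} \]
and
\begin{equation}\label{eq:eta}
\sum_{k\le K}g_k\eta_k\ll\frac TL\sum_{k\le K}\frac1{(L-k)^2}\ll\frac{T}{Lh}.
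\end{equation}

For (iii), let $\bar s_k,\bar\alpha_k$ be the values of $s_k,\alpha_k$ when $t_l=b_l$ for every $l$. With $j=L-k\ge 2h$,
\[ \bar s_k=\sigma_k\Big(j-\sum_{n\le j-h}a_n\rho^n(j-n)\Big)=(\rho F'(\rho)+o(1))\sigma_k>0. \]
With probability $1-o(1)$ we have $E_0+\dots+E_K\sim L$. Then, by Lemma \ref{lem:ford}(i), both $g_{k-i}\bar s_k$ and $g_{k-i}s_k/E_k$ equal $\sigma_i(1+o(1)+O(\rho^{k-i}))$. Apply the strong law of large numbers to $E_K,E_{K-1},\dots$, recalling that $L-K\to\infty$. With probability $1-o(1)$, it shows that $\sum_{k=i}^K(E_k-1)$ and $\max_{i\le k\le K}E_k$ are $o(L-i)$ for all $i\le K$ simultaneously. Hence
\[ \sum_{k=i}^Kg_{k-i}(s_k-\bar s_k)=o(b_i). \]
Also $|\alpha_k-\bar\alpha_k|\le\bar\alpha_k/10$, while $\sum_{k\ge i}g_{k-i}\bar\alpha_k\le b_i$ by \eqref{eq:invert}. So $|t_i-b_i|\le(1/10+o(1))b_i$.
\end{proof}

Tile $\mathbb R^K$ by a grid of boxes whose $i$th side has length $\eta_i$. Since $\eta_{k+n}\le(n+1)^2\rho^n\eta_k$, the function $s_k$ varies by at most $c_0\eta_k$ on a box, with $c_0$ absolute. Call a box \emph{central} if $|t_i-b_i|\le b_i/5$ on it for every $i$, and \emph{good for $r$} if it is central and lies in $\cS_r(2)$. By parts (i) and (iii) of Lemma \ref{lem:simplex}, the good boxes fill a proportion $1-o(1)$ of $\cS_r$. We draw a random integer $n=q_0q_1\cdots q_Kr$ in three steps.
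\begin{enumerate}
\item[(a)] Choose a pair $(r,\cB)$, where $r\in\cR$, $\phi(r)\le\log L$, and $\cB$ is good for $r$, with probability proportional to $1/\phi(r)$.
\item[(b)] Independently for $1\le i\le K$, choose a prime $q_i$ with $t_i$ in the $i$th side of $\cB$, with probability proportional to $1/(q_i-1)$.
\item[(c)] With $w=\phi(r)\prod_{i=1}^K(q_i-1)$, choose $q_0$ uniformly from the primes in $(\sqrt x,1+x/w]$.
\end{enumerate}
Note that $w=x^{o(1)}$ and $|\log_2q_0-T|\le1$.

\begin{prop}\label{prop:draw}
We have $\dtv(v,\phi(n))\to0$ as $x\to\infty$.
\end{prop}

\subsection*{Three thin sets}
For $0\le k\le K$, let $\cN_k$ be the set of integers $m=q_k\cdots q_Kr$ with $q_i\in\cQ_i$ and $r\in\cR$. Such an $m$ comes with primes $q_k>\dots>q_{K'}$, and so with a value of $s_k$. Put $k^*=k+\lfloor(L-k)/2\rfloor$, so that $k<k^*\le K'$, and write
\[ \phi(m)=d\prod_{i=k}^{k^*}(q_i-1). \]
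Call $m$ \emph{regular} if $q_k,\dots,q_{k^*}$ are $k$-normal and $\Omega(d)\le\sigma_k^{0.6}$. The next lemma says that negative $s_k$ yields few values, while positive $s_k$ yields few collisions.

\begin{lem}\label{lem:thin}
Let $0\le k\le K$, and let $\cW$ be one of the following lists:
\begin{enumerate}
\item $\phi(m)$, once for each irregular $m\in\cN_k$;
\item the distinct numbers $\phi(m)$ with $m\in\cN_k$ regular and $s_k<-\eta_k$;
\item $\phi(m)$, once for each regular $m\in\cN_k$ with $s_k>\eta_k$ for which some regular $m'\in\cN_k$ has $\phi(m')=\phi(m)$ and $P^+(m')\ne P^+(m)$.
\end{enumerate}
For $3\le z\le\exp\exp(2b_k)$, the list has $\ll(z/\log z)e^{-2\sqrt{\sigma_k}}$ entries up to $z$. Also, $\sum_{w\in\cW}1/w\ll e^{-\sqrt{\sigma_k}}$.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_k$, $j=L-k\asymp\log\sigma$, and $\Delta=\sigma^{0.9}$. Every $p\mid d$ has $\log_2p\le1.2b_{k^*}\ll j\sqrt\sigma$. Since $\phi$ is injective on $\cR$, at most $\tau_j(d)$ integers $m\in\cN_k$ share the same $q_k,\dots,q_{k^*},d$. Hence
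\begin{equation}\label{eq:crude}
\sum_{m\in\cN_k}\frac{(3/2)^{\Omega(d)}}{\phi(m)}\le\bigg(\prod_{i=k}^{k^*}\sum_{q\in\cQ_i}\frac1{q-1}\bigg)\sum_d\frac{\tau_j(d)(3/2)^{\Omega(d)}}d\le e^{O(j^2\sqrt\sigma)}\le e^{\sigma^{0.55}}.
\end{equation}
If $\phi(m)>\exp\exp(2b_k)$, then $\Omega(d)>\sigma^{0.6}$, and by \eqref{eq:crude} these $m$ have an acceptable reciprocal sum. So the second assertion follows from the first by partial summation.

For the first assertion we may assume $\log_2z\ge0.79b_k$, as otherwise there is nothing to count. Then $q_{k+1}\cdots q_{k^*}\le z^{1/4}$. If $q_k\le z^{1/4}$, either $\phi(m)\le z^{3/4}$, or $d>z^{1/4}$ and so $\Omega(d)\ge e^{b_k/10}$. By \eqref{eq:crude}, there are $O(z/(\log z)^2)$ such $m$ with $\phi(m)\le z$, which is acceptable. We may therefore assume that $q_k>z^{1/4}$, so that $e^{-t_k}\ll1/\log z$.

\smallskip\noindent\emph{Case} (i). Count the choices of $q_k$ first, and then sum over the other variables as in \eqref{eq:crude}, using Lemma \ref{lem:normal} for a prime that is not $k$-normal. The total is
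\[ \ll\frac z{\log z}\,e^{\sigma^{0.55}}\Big(jb_ke^{-\sigma^{0.6}/7}+(2/3)^{\sigma^{0.6}}\Big), \]
which suffices.

\smallskip
We prepare the other two cases together. A regular $m$ satisfies
\begin{equation}\label{eq:profile}
\Big|\Omega(\phi(m);u)-\sum_{i=k}^{k^*}\min(u,t_i)\Big|\le\Delta\qquad(u\ge0),
\end{equation}
and normality gives $\log_2P^+(q_i-1)\ge t_i-\Delta$ for $k\le i\le k^*$. Let $I$ be a set of indices with $k\in I\subseteq[k,k^*]$, and put $w_I=d\prod_{i\in I}(q_i-1)$. List the numbers $\lceil t_i+4\Delta\rceil$, $i\in I$, as $u_0>u_1>\cdots$. There are $e^{O(j^2)}$ possibilities for $I$ and the $u_n$, and we fix one. Let $H(u)=\#\{n:u_n\ge u\}$. With integrals taken over $[0,u_0]$, the definition of $a_n$ gives
\begin{equation}\label{eq:entropy}
\int H=\sum_{n\ge0}u_n,\qquad \int(H\log H-H)=-u_0+\sum_{n\ge1}a_nu_n\le-s_k+O(j^2\Delta).
\end{equation}
The inequality holds because $u_n\le t_{k+n}+5\Delta$. It is an equality when $I$ contains every index in $[k,k^*]$.

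Let $f$ be completely multiplicative, with $f(p)=1$ if $\log_2p\le\Delta$ and $f(p)=H(\log_2p)$ otherwise. Regularity gives $\Omega(w_I;u)=\int_0^uH+O(j\Delta)$. By partial summation and Mertens' theorem,
\begin{equation}\label{eq:weight}
\log f(w_I)=\int H\log H+O(j^2\Delta),\qquad \sum_p\frac{f(p)}p=\int H+O(j\Delta).
\end{equation}

\smallskip\noindent\emph{Case} (ii). Take $I$ to contain every index, and write $\phi(m)=w_I=\ell w'$ with $\ell=P^+(w_I)$. Given $w'$, there are $\ll ze^{-t_k+\Delta}/w'$ choices of $\ell$. Since $f(w')\ge f(w_I)/j$, we see from \eqref{eq:weight} and \eqref{eq:entropy} that the distinct $w'$ which occur satisfy
\[ \sum\frac1{w'}\le e^{-\int H\log H+O(j^2\Delta)}\prod_p\Big(1-\frac{f(p)}p\Big)^{-1}\le e^{-\eta_k+O(j^2\Delta)}. \]
This suffices, since $j^2\Delta=o(\eta_k)$.

\smallskip\noindent\emph{Case} (iii). Use dashes for the data of $m'$. By \eqref{eq:profile}, the functions $\sum_i\min(u,t_i)$ and $\sum_i\min(u,t_i')$ differ by at most $2\Delta$. If $t_i>t_i'$, the slope of the first exceeds that of the second by at least $1$ throughout $(t_i',t_i)$, and symmetrically. So $|t_i-t_i'|\le4\Delta$ for $k\le i\le k^*$.

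Let $I=\{i\in[k,k^*]:q_i\ne q_i'\}$. Fix the common primes $q_i$, $i\notin I$, and let $c$ be the product of the corresponding $q_i-1$. Then
\[ w_I=d\prod_{i\in I}(q_i-1)=d'\prod_{i\in I}(q_i'-1)\le z/c. \]
Place the prime factors of $w_I$, with multiplicity, in the cells of a square array, so that the row products give the first factorization and the column products give the second. Number the rows and columns belonging to shifted primes $0,1,\dots$, to match the $u_n$. The row of $d$ and the column of $d'$ are unnumbered. A prime with $\log_2p>\Delta$ is confined to $f(p)^2$ cells, and there are at most $j^2$ cells in all.

Order the prime factors by decreasing size, breaking ties arbitrarily. Call the first factor in each numbered line (row or column) its \emph{leader}. The leader $\ell$ of a line numbered $n$ has $\log_2\ell\ge u_n-10\Delta$. Let $\ell_1,\ell_2,\dots$ be the leaders in order. Fix their cells and the lines they lead, which can be done in $e^{O(j^2)}$ ways. Fix also the product of the other factors in each cell, and let $w'$ be the product of all of these.

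We sum first over $\ell_1$, then over $\ell_2$, and so on. A line led by $\ell_a$ imposes the condition that $c_1\ell_a+1$ be prime, where $c_1$ depends only on the fixed data and on \emph{later} leaders. A leader leads at most one row and one column. If it leads both, the two coefficients are distinct, because no $q_i$ equals any $q_{i'}'$ for $i,i'\in I$. So Lemma \ref{lem:sieve} applies at every stage. We use its first bound for $\ell_1=P^+(w_I)$, which satisfies $\ell_1\le z/(cw'\ell_2\ell_3\cdots)$ and $\log_2\ell_1\ge t_k-\Delta$. We use its second bound for the others. Each line numbered $n$ contributes a factor $e^{-u_n+O(\Delta)}$, and the number of choices of the leaders is at most
\[ \frac z{cw'}\exp\Big(-t_k-2\int H+O(j^2\Delta)\Big). \]
Since $f(w')\le f(w_I)$, the sum of $1/w'$ over the contents of the cells is, by \eqref{eq:weight}, at most
\[ e^{\int H\log H+O(j^2\Delta)}\prod_{\log_2p\le\Delta}\Big(1-\frac1p\Big)^{-j^2}\prod_{\Delta<\log_2p\le u_0}\Big(1-\frac1{pf(p)}\Big)^{-f(p)^2}, \]
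which is $\exp(\int(H\log H+H)+O(j^2\Delta))$. By \eqref{eq:entropy}, there are at most $(z/c)e^{-t_k-\eta_k+O(j^2\Delta)}$ arrays. The sum of $1/c$ over the common primes is $e^{O(j^2)}$, and each array accounts for at most $\tau_j(d)\le j^{\sigma^{0.6}}$ integers $m$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:draw}]
Let $\cT$ be the set of possible outcomes $n$. Given $r\in\cR$ with $\phi(r)\le\log L$ and any central box $\cB$, the sum of $1/(q-1)$ over the $i$th side is $\eta_i+O(e^{-b_i/2})$. By the prime number theorem, steps (b) and (c) can produce
\begin{equation}\label{eq:box}
(1+o(1))\frac x{\log x}\cdot\frac{\vol\cB}{\phi(r)}
\end{equation}
integers, with asymptotically equal probabilities. Thus the law of $n$ is within $o(1)$ of the uniform law on $\cT$, and
\[ \#\cT\sim M:=\frac x{\log x}\sum_{r\in\cR,\ \phi(r)\le\log L}\frac{\vol\cS_r}{\phi(r)}. \]
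As $\phi(\cT)\subset[1,x]$, it is enough to show that $V(x)\le(1+o(1))M$, and that $\phi$ is injective on $\cT$ after $o(V(x))$ elements are deleted.

Both facts rest on one count. Let $\cW$ be a list in Lemma \ref{lem:thin}, with $k\ge1$. Consider tuples $(q_0,\dots,q_{k-1},w)$ with $w\in\cW$, $q_i\in\cQ_i$, $q_0>\sqrt x$, $w\prod_{i<k}(q_i-1)\le x$, and
\begin{equation}\label{eq:prefix}
t_i-\sum_{i<l<k}a_{l-i}t_l\ge-\eta_i\qquad(0\le i<k).
\end{equation}
Cover the points $(t_1,\dots,t_{k-1})$ that occur by unit lattice cubes. On each cube, the sum of $\prod_{0<i<k}(q_i-1)^{-1}$ is $O(1)$. The cubes lie in the simplex obtained from \eqref{eq:prefix} by setting $t_0=T$ and doubling each $\eta_i$. By \eqref{eq:eta}, its volume is
\[ \frac{(T+2\sum_{i<k}g_i\eta_i)^{k-1}}{(k-1)!\,g_1\cdots g_{k-1}}\ll G_{k-1}\ll G_L, \]
the last step because $G_i/G_{i-1}\gg\rho^{-(L-i)}$. Counting $q_0$ first and using Lemma \ref{lem:ford}(ii), we find $O(V(x)e^{-\sqrt{\sigma_k}})$ tuples. For $k=0$ a tuple is just an entry $w\le x$, and the same bound is immediate. Summing over $k\le K$ and the three lists gives $o(V(x))$ tuples in all. We call them \emph{bad}.

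For $n\in\cN_0$, write $m_k=q_k\cdots q_Kr\in\cN_k$. Every $n\in\cT$ has $s_k>\eta_k$ for all $k$, and so satisfies \eqref{eq:prefix}. Delete those $n$ for which some $m_k$ is as in (i) or (iii) of Lemma \ref{lem:thin}. These are no more numerous than the bad tuples. If two distinct survivors had the same totient, they would differ in some $q_k$ with $k\le K$, since $\phi$ is injective on $\cR$. For the least such $k$, the integer $m_k$ would be as in (iii). So $\phi$ is injective on the survivors.

Finally, by Lemma \ref{lem:ford}(iii), all but $o(V(x))$ totients up to $x$ have a preimage with $|t_i-b_i|\le b_i/10$ for $1\le i\le K'$. Only $o(x/\log x)$ integers up to $x$ are below $x^{3/4}$ or have a divisor above $x^{1/4}$ composed of primes with $\log_2p\le0.6T$. So we may assume that $q_0>\sqrt x$. Replacing the tail by its representative in $\cR$, we obtain a preimage $n\in\cN_0$. If some $m_k$ is irregular or has $s_k<-\eta_k$, then the least such $k$ shows that $\phi(n)$ comes from a bad tuple. Otherwise, the regularity of $m_K$ gives $\log\phi(r)\ll b_Ke^{1.2b_K}$, so that $\phi(r)\le\log L$ by the choice of $h$. Moreover, $(t_1,\dots,t_K)$ lies in a central box contained in $\cS_r(-2-c_0)$. By \eqref{eq:box} and Lemma \ref{lem:simplex}(i), there are at most $(1+o(1))M$ such $n$.
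\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

The primes $q_i$ that are much larger than $y$ are covered by Ford's Kubilius model for shifted primes.

\begin{lem}\label{lem:shifted}
Let $2\le y\le Y$ and $Y\ge3$, and let $q$ be a uniformly random odd prime up to $Y$. Then $\dtv(\bnu_y(q-1),\bZ_y^{(1)})\ll e^{-\log Y/\log y}+1/\log Y$.
\end{lem}
\begin{proof}
This is contained in the unconditional case of \cite[Theorem 1]{F25}.
\end{proof}

The smaller $q_i$ obey no such model. We show instead that their contribution is lost in the noise made by the others. The identity
\[ \EE z^{X_p}=\frac{p-1}{p-z}\cdot\frac{p(p-2)+z}{(p-1)^2} \]
shows that $X_p$ is the sum of a Bernoulli variable and an independent geometric variable. Hence we may write
\begin{equation}\label{eq:split}
\bZ_y^{(N)}=\bnu_y(d_1\cdots d_N)+\mathbf B,
\end{equation}
where $d_1,\dots,d_N,\mathbf B$ are independent, $\mathbf B$ has nonnegative entries, and $\PP(d_i=d)=d^{-1}\prod_{p\le y}(1-1/p)$ for each $d$ composed of primes up to $y$. The next lemma uses the standard second moment bound for mixtures.

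\begin{lem}\label{lem:absorb}
Let $N\ge2$, and let $D$ be a random product of distinct primes up to $y$, independent of $\bZ_y^{(N)}$. Then
\begin{equation}\label{eq:chi}
\dtv\big(\bZ_y^{(N)}+\bnu_y(D),\bZ_y^{(N)}\big)^2\le\sum_{d>1}\frac d{N^{\omega(d)}}\,\PP(d\mid D)^2.
\end{equation}
\end{lem}
\begin{proof}
Adding an independent vector cannot increase the distance, so we may drop $\mathbf B$ from \eqref{eq:split}. The variables $Y_p=\nu_p(d_1\cdots d_N)$ are independent, with $\PP(Y_p=a)=\binom{a+N-1}a(1-1/p)^Np^{-a}$. The density of the law of $Y_p+1$ with respect to that of $Y_p$ is $R_p=pY_p/(Y_p+N-1)$. Thus $\EE R_p=1$, and
\[ \EE R_p^2=\EE\,\frac{p(Y_p+1)}{Y_p+N}\le\EE R_p+\frac pN=1+\frac pN. \]
The shifted vector has density $\Phi=\sum_d\PP(D=d)\prod_{p\mid d}R_p$. If $\tilde D$ is an independent copy of $D$, then
\[ \EE(\Phi-1)^2\le\EE\prod_{p\mid\gcd(D,\tilde D)}\Big(1+\frac pN\Big)-1, \]
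which expands to the right side of \eqref{eq:chi}. The distance is $\frac12\EE|\Phi-1|$, so Cauchy--Schwarz finishes the proof.
\end{proof}

Put $U=\log_2y$, and suppose for now that $\sqrt L\le U=o(L/\log L)$. Let $N$ be the least index with $b_N\le4U$, and let $J=L-N$. Then $J\asymp\log L$ and $N\le K$. We claim that
\begin{equation}\label{eq:N}
\dtv\big(\bnu_y(v),\bZ_y^{(N)}\big)\to0.
\end{equation}
By Proposition \ref{prop:draw}, we may replace $v$ with $\phi(n)$ and condition on $(r,\cB)$. For $1\le i<N$ we have $t_i>3U$. By Lemma \ref{lem:shifted} and partial summation, $\bnu_y(q_i-1)$ is within $O(e^{-U})$ of $\bZ_y^{(1)}$. The same holds for $i=0$, conditionally on all the other primes. Hence $\bnu_y(\phi(n))$ is within $o(1)$ of the independent sum
\[ \bZ_y^{(N)}+\bnu_y(W),\qquad\text{where } W=\phi(r)\prod_{i=N}^K(q_i-1). \]

For $1\le i\le K$ and all $d\ge1$, the Brun--Titchmarsh inequality and partial summation give
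\begin{equation}\label{eq:BT}
\PP(d\mid q_i-1)\ll\frac{b_i}{\eta_i\phi(d)}=\frac{(L-i)^3}{\phi(d)},\qquad \PP(d\mid q_i-1\text{ and }d\le\sqrt{q_i})\ll\frac1{\phi(d)}.
\end{equation}
By Lemma \ref{lem:absorb} with $D=p$, removing one factor $p\le\sqrt N$ from $W$ changes the law by at most $N^{-1/4}$. The expected number of such factors, with multiplicity, is $O(J^5)$. So we may remove them all at a cost $o(1)$. This disposes of $\phi(r)$, since $\phi(r)\le\log L$.

Let $\mathcal E$ be the event that $q_i$ is $i$-normal for all $N\le i\le K$ and that no $p>\sqrt N$ has $p^2\mid W$. By Lemma \ref{lem:normal} and \eqref{eq:BT}, it fails with probability
\[ \ll\sum_{i\le K}(L-i)^3e^{-\sigma_i^{0.6}/7}+\sum_{p>\sqrt N}\frac{J^8}{p^2}=o(1). \]
On $\mathcal E$, take the primes $p\in(\sqrt N,y]$ dividing $q_i-1$. Let $D_i'$ be the product of those with $\log_2p\le t_i-\sigma_i^{0.85}$, and let $D_i''$ be the product of the rest. Off $\mathcal E$, put $D_i'=D_i''=1$. Let $D'=\prod D_i'$, $D''=\prod D_i''$, and $D=D'D''$, the products being over $N\le i\le K$. It remains to show that the right side of \eqref{eq:chi} is $o(1)$ for this $D$.

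Normality gives $\omega(D_i')\le2b_i$, and hence $D_i'\le\sqrt{q_i}$. It also gives $\omega(D_i'')\le3\sigma_i^{0.85}$. Summing over $i$,
\[ \omega(D')\ll U,\qquad \omega(D'')\ll U^{0.85}. \]
Let $d'd''$ be squarefree. To estimate $\PP(d'\mid D',\,d''\mid D'')$, assign each prime factor of $d'd''$ to one of the at most $J$ indices $i$, and use the independence of the $q_i$. Apply the first bound in \eqref{eq:BT} to an index that receives a prime of $d''$, and the second to any other index that receives a prime. With $C$ absolute, this gives
\[ \PP(d'\mid D',\,d''\mid D'')\le\frac{(CJ)^{\omega(d')}(CJ^4)^{\omega(d'')}}{d'd''}. \]
By Cauchy--Schwarz, $\PP(d\mid D)^2\le2^{\omega(d)}\sum_{d'd''=d}\PP(d'\mid D',\,d''\mid D'')^2$. Use the last display for just one of the two factors in each square. The right side of \eqref{eq:chi} is then at most
\[ \EE\Big[\Big(1+\frac{2CJ}N\Big)^{\omega(D')}\Big(1+\frac{2CJ^4}N\Big)^{\omega(D'')}\Big]-1\le\exp\Big(O\Big(\frac{JU+J^4U^{0.85}}N\Big)\Big)-1=o(1). \]
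This proves \eqref{eq:N}.

The distance in Theorem \ref{thm:model} is nondecreasing in $y$, and the condition there is $U=o(L/(\log L)^2)$. For sufficiency we may therefore assume that $U\ge\sqrt L$, and by \eqref{eq:N} we need only compare $\bZ_y^{(N)}$ with $\bZ_y^{(L)}$. The latter is the former plus an independent copy of $\bZ_y^{(J)}$. In that copy, the primes up to $\sqrt N$ and the repeated primes above $\sqrt N$ may be discarded as before. What is left is $\bnu_y(D)$ for a squarefree $D$ with $\PP(d\mid D)\le(2J)^{\omega(d)}/d$. The right side of \eqref{eq:chi} is at most
\[ \prod_{p\le y}\Big(1+\frac{4J^2}{Np}\Big)-1=\exp\big(O(J^2U/N)\big)-1=o(1). \]

For necessity, it is enough to treat $U=cL/(\log L)^2$ with $c>0$ fixed, and \eqref{eq:N} still applies. The means of the $X_p$, $p\le y$, sum to $U+O(1)$, as do their variances, and their third absolute central moments sum to $O(U)$. By Lyapunov's theorem, the coordinate sums of $\bZ_y^{(N)}$ and $\bZ_y^{(L)}$ are both asymptotically normal, with variance $\sim LU$. Their means differ by $(1+o(1))JU\gg\sqrt{cLU}$. So their distance stays bounded away from $0$, and Theorem \ref{thm:model} is proved.

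\section{Primorials and factorials}\label{sec:poisson}

We now prove Theorem \ref{thm:poisson}. By Theorem \ref{thm:model}, we may replace $\bnu_y(v)$ with $\bZ_y^{(L)}=(Z_p)_{p\le y}$. The calculation then parallels the one in \cite{PP}, with $\xi$ in the role of $\log_2x$. We have $L=\xi+O(\log\xi)$ and
\[ \xi/y=\log\xi-3\log_2\xi-\log\mu+o(1). \]

First let $p\le y/2$. Since $\nu_p(\lfloor y\rfloor!)\le y/(p-1)$ and $\EE\,10^{-Z_p}\le\exp(-0.9L/(p-1))$, Markov's inequality gives
\[ \PP\big(Z_p<\nu_p(\lfloor y\rfloor!)\big)\le\exp\Big(\frac{y\log10-0.9L}{p-1}\Big)\le\xi^{-3/2}. \]
So with probability $1-o(1)$, all of these primes occur at least as often as in $\lfloor y\rfloor!$. The primes in $(y/2,y]$ divide $\lfloor y\rfloor!$ exactly once. Both assertions therefore follow if the number of $p\in(y/2,y]$ with $Z_p=0$ tends to a Poisson variable of mean $\mu$.

These events are independent, and their probabilities $(1-1/(p-1))^L\sim e^{-\xi/p}$ tend uniformly to $0$. By the prime number theorem with error $O(y/(\log y)^3)$,
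\[ \sum_{y/2<p\le y}e^{-\xi/p}\sim\frac1{\log y}\int_{y/2}^ye^{-\xi/u}\,\mathrm du\sim\frac{y^2e^{-\xi/y}}{\xi\log y}\sim\frac{\xi}{(\log\xi)^3}\cdot\frac{\mu(\log\xi)^3}{\xi}=\mu. \]
This completes the proof.

\section{The number of prime factors}\label{sec:omega}

For Theorem \ref{thm:omega}, we again work with $\phi(n)$. Since $\#\cT\sim V(x)$, Lemma \ref{lem:thin}(i) shows that $n$ is a regular element of $\cN_0$ with probability $1-o(1)$. Then \eqref{eq:profile} gives
\[ \Omega(\phi(n))=\sum_{i=0}^Kt_i+O(T^{0.9}),\qquad \Omega(\phi(n);T^{0.9})\ll LT^{0.9}. \]
Only $o(x/\log x)$ integers up to $x$ are divisible by the square of a prime with $\log_2p>T^{0.9}$. So with probability $1-o(1)$, both $\omega(\phi(n))$ and $\Omega(\phi(n))$ equal $\sum_{i\le K}t_i+o(T/L)$.

Replace $t_0$ by $T$, and $(t_1,\dots,t_K)$ by a uniformly random point of $\cB$. This changes the sum by $O(\eta_0)=o(T/L)$. Given $r$, the new point is uniform on the union of the good boxes, and so its law is within $o(1)$ of the uniform law on $\cS_r$. By \eqref{eq:invert},
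\[ \sum_{i=0}^Kt_i-\frac T{1-\rho}=\sum_{k=0}^K\kappa_kg_k(s_k+\alpha_k). \]
Lemma \ref{lem:ford}(i) gives $\kappa_kg_k\ll k+1$. Hence $\sum|\kappa_k|<\infty$, and the terms with $\alpha_k$ contribute $O(L^3)$. By Lemma \ref{lem:simplex}(ii), the remaining terms, multiplied by $\xi/T$, are distributed as
\[ \frac RT\cdot\frac{\xi}{E_0+\dots+E_K}\sum_{k=0}^K\kappa_kE_k. \]
This tends in probability to $\sum_{k\ge0}\kappa_kE_k$, uniformly in $r$. Finally, $\kappa_0=-\rho/(1-\rho)\ne0$. The limit thus has an independent summand that is not normal, so it is not normal, by Cram\'er's decomposition theorem.

\section{Values of Carmichael's function}\label{sec:lambda}

We turn to Theorem \ref{thm:lambda}. Say that a prime $p$ with $p^a\,\|\,v$, $a\ge1$, is \emph{covered} if there is an integer $Q$ with $p^a\mid\lambda(Q)\mid v$. Since $\lambda$ preserves least common multiples, $v$ is a value of $\lambda$ once all of its prime factors are covered. We treat three ranges of $p$, each with probability $1-o(1)$.

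First let $p\le L/(\log L)^2$. By Theorem \ref{thm:poisson}, we may assume that $p-1\mid v$ for all such $p$. Take $Q=p^{a+1}$, or $Q=2^{a+2}$ if $p=2$.

Next let $p>L^9$, and replace $v$ with $\phi(n)$. For $p\le x^{1/10}$, we have $\PP(p^2\mid\phi(n))\ll L^8/p^2$, by \eqref{eq:BT} and the Brun--Titchmarsh inequality for $q_0$. Squares of larger primes divide only $O(x^{9/10})$ integers up to $x$. So we may assume that $a=1$ for all $p>L^9$ dividing $v$. Such a $p$ cannot divide $\phi(r)$, so it divides some $q_i-1$ with $i\le K$, and we take $Q=q_i$.

There remain the primes with $L/(\log L)^2<p\le L^9$. Apply Theorem \ref{thm:model} with $y=\exp(\sqrt L)$, and write $\bZ_y^{(L)}=(Z_p)_{p\le y}$ as in \eqref{eq:split}. In this range $\EE\,2^{Z_p}\le\exp(O((\log L)^2))$, so we may assume that every $Z_p\le(\log L)^3$. Fix $p$ in the range and $1\le a\le(\log L)^3$.

The prime number theorem for progressions holds to the moduli $p^a$ and $p^{a+1}$ throughout $[\sqrt y,y]$. Indeed, these moduli are $\exp(o(\sqrt{\log y}))$, so by \cite[Chapter 20]{D} only an exceptional real character could interfere. Such a character has conductor $p\le(\log y)^{18}$, and its contribution is negligible by Siegel's theorem. Consequently, for each $i\le L$,
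\[ \PP(p\nmid d_i\text{ and }p^ad_i+1\text{ is prime})\gg\frac1{\log y}\sum_{\substack{\sqrt y<q\le y\\ p^a\,\|\,q-1}}\frac{p^a}{q-1}\gg\frac1{\sqrt L}. \]
By independence, the probability that no $d_i$ has this property is at most $\exp(-c\sqrt L)$, with $c>0$ absolute. There are fewer than $L^{10}$ pairs $(p,a)$, so we may assume that every pair has such a $d_i$. When $a=Z_p$, the prime $Q=p^ad_i+1$ satisfies $p^a\mid Q-1\mid\prod_{\ell\le y}\ell^{Z_\ell}$. The existence of these primes $Q$ is a property of the vector $\bZ_y^{(L)}$, so it transfers to $\bnu_y(v)$. This proves Theorem \ref{thm:lambda}.

\section{A remaining problem}

Pollack and Pomerance also asked about the primorials dividing most distinct values of $\lambda$. We have not answered that question. By \cite{FLP}, there are $x/(\log x)^{0.086\ldots+o(1)}$ such values up to $x$. The totients make up a vanishing proportion of them, so Theorem \ref{thm:lambda} says nothing about a typical one.

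\end{document}
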